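\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[hidelinks]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\uenv}{\mathcal{U}}
\newcommand{\irr}{\mathsf{L}}
\newcommand{\bv}{\mathsf{Z}}
\newcommand{\hL}{\widehat{\mathsf{L}}}
\newcommand{\hZ}{\widehat{\mathsf{Z}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\radl}{\overline{\rad}}
\newcommand{\socl}{\overline{\soc}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Corner vectors in a singular block of $SL_N$]{Corner vectors and Loewy series in an infinitesimal singular block of $SL_N$}
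\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=SL_{n+1}$ over an algebraically closed field of characteristic $p>0$. For odd $p\nmid n+1$, Hardesty computed the Loewy series of the baby Verma $G_1T$-modules lying over a singular block of $G_1$ with $n+1$ irreducible modules. We give a short proof of his formula, valid for every $p$, which uses only the vectors at the corners of the weight polytope. The proof determines all submodules. Rigidity and the extensions between the irreducible modules are consequences.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $G=SL_{n+1}$, $n\geq 1$, over an algebraically closed field $\bk$ of characteristic $p>0$. Write $G_1$ for its Frobenius kernel and $T$ for its diagonal torus. This paper concerns the \emph{Loewy series} of the \emph{baby Verma modules} for $G_1T$.

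For $p\gg0$ these series are governed by periodic Kazhdan--Lusztig polynomials. This is due to Andersen--Kaneda \cite{ak} and Andersen--Jantzen--Soergel \cite{ajs} for regular highest weights, and to Abe--Kaneda \cite{abk} for singular ones. These results depend on Lusztig's character formula, which can fail for primes far larger than $n$ \cite{williamson}. Hardesty \cite{hardesty} found that one singular block of $SL_{n+1}$ can be handled for every odd $p\nmid n+1$. His main result, \cite[Theorem 6.3]{hardesty}, is a closed formula for the Loewy layers of its baby Verma modules. The proof checks Jantzen's simplicity criterion for a family of Weyl modules, and uses an identity between Weyl dimensions to analyze parabolically induced modules. It then computes all extensions between irreducibles and concludes by induction on the rank and the layer, starting from Xi's calculations for $SL_3$ \cite{xi}.

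We reprove this formula as {\bf Theorem~\ref{thm:loewy}}, with none of these steps and with no condition on $p$. The weight polytope of a baby Verma module has one corner for each permutation $w$, and the weight space at that corner is spanned by a single vector $v_w$. We make two observations.
\begin{enumerate}
\item An $\mathfrak{sl}_2$ calculation along the edges of the polytope decides when $v_y$ lies in the submodule generated by $v_w$ (Proposition~\ref{prop:corners}).
\item In Hardesty's block the irreducible modules are so large that one of them can fit inside the polytope only by occupying a corner (Lemma~\ref{lem:fit}).
\end{enumerate}
Thus a submodule is determined by the corners it contains. This gives the whole submodule lattice in {\bf Theorem~\ref{thm:lattice}}, and the Loewy series and rigidity can be read off from it. Beyond highest weight theory, the inputs are the PBW theorem and the linkage principle. The extension groups of \cite[Theorem 5.1]{hardesty} become a corollary, recorded as {\bf Theorem~\ref{thm:ext}}. We do not address the conditional results on projective modules in \cite[\S7]{hardesty}.

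{\bf Earlier ideas used here:} The edge calculation in (1) is a version, for vectors, of the known criterion for an intertwining map between twisted baby Verma modules to be bijective; see \cite[2.2]{ak} and \cite[(2.6)]{abk}, where such maps serve to bound Loewy lengths. Describing the submodules of a multiplicity free module by a poset is also standard \cite{alperin,musson}. For $SL_3$ the submodule lattices were found by Irving \cite{irving} and Xi \cite{xi}, and the extension groups appear in \cite{towers}. Our contribution is observation (2) and its combination with (1).

\section{Notation and preliminaries}\label{sec:notation}

We use the conventions of \cite{hardesty}. The weight lattice is $\bX=\Z^{n+1}/\Z(1,\dots,1)$, and $\epsilon_1,\dots,\epsilon_{n+1}$ are the images of the standard basis. Put $[a,b]=\{a,a+1,\dots,b\}$ and $\epsilon_X=\sum_{k\in X}\epsilon_k$. Put $\varpi_b=\epsilon_{[1,b]}$ for $1\le b\le n+1$, so that $\varpi_{n+1}=0$. The set $\Phi^+$ of positive roots in the root system $\Phi$ consists of the $\epsilon_k-\epsilon_l$ with $k<l$. Its half-sum is $\rho$, and the simple roots are $\alpha_t=\epsilon_t-\epsilon_{t+1}$. We write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of simple roots. The Weyl group $W$, with identity $e$, is the symmetric group acting by $w\epsilon_k=\epsilon_{w(k)}$. The set $\bX_1$ of restricted weights is defined by $0\le\la\lambda,\alpha_t^\vee\ra<p$ for all $t$.

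Let $\uenv$ be the restricted enveloping algebra of $\mathfrak{sl}_{n+1}(\bk)$, and let $E_\gamma\in\uenv$ be the matrix unit of weight $\gamma\in\Phi$. All modules are finite-dimensional. A $G_1T$-module is an $\bX$-graded $\uenv$-module on which $\operatorname{Lie}T$ acts according to the grading, and its submodules are the graded $\uenv$-submodules. The baby Verma module $\hZ(\lambda)$ is the universal $G_1T$-module generated by a vector of weight $\lambda$ killed by all $E_\alpha$, $\alpha\in\Phi^+$. Its head $\hL(\lambda)$ is irreducible, and these heads are all the irreducible $G_1T$-modules. We need three textbook facts, each valid for all $p$.

\begin{itemize}
\item[(F1)] For $\lambda,\nu\in\bX$ we have $\hZ(\lambda+p\nu)\cong\hZ(\lambda)\otimes p\nu$ and $\hL(\lambda+p\nu)\cong\hL(\lambda)\otimes p\nu$. If $\lambda\in\bX_1$, then $\hL(\lambda)$ is the restriction of the irreducible $G$-module $\irr(\lambda)$, so $w\lambda+p\nu$ is a weight of $\hL(\lambda+p\nu)$ for every $w\in W$ \cite[II.3.15, II.9.2, II.9.6]{jantzen}.
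\item[(F2)] (Linkage.) If $\hL(\mu)$ is a composition factor of $\hZ(\lambda)$, then $\mu+\rho\in W(\lambda+\rho)+p\Z\Phi$ \cite[II.9.15]{jantzen}.
\item[(F3)] Transposition induces an exact duality $M\mapsto{}^\tau M$ on $G_1T$-modules. It fixes each $\hL(\lambda)$ and takes $\hZ(\lambda)$ to the dual baby Verma module $\hZ'(\lambda)$ \cite[II.9.3, II.9.6]{jantzen}.
\end{itemize}

The radical and socle series start with $\rad^0M=M$ and $\soc^0M=0$. Their layers are $\radl_jM=\rad^jM/\rad^{j+1}M$ and $\socl_jM=\soc^jM/\soc^{j-1}M$. A module is \emph{rigid} if the two series consist of the same submodules.

{\bf The block:} For $0\le i\le n$ put
\begin{equation}\label{eqn:lambda}
\lambda_i=(p-1)\rho+\epsilon_{i+1}-p\varpi_{i+1}.
\end{equation}
The pairing $\la\lambda_i,\alpha_t^\vee\ra$ is $p-2$ for $t=i$, is $0$ for $t=i+1$, and is $p-1$ otherwise. Hence $\lambda_i\in\bX_1$. The baby Verma modules studied in \cite{hardesty} are the $\hZ(\lambda_i+p\nu)$ with $\nu\in\bX$.

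\section{Corner vectors of baby Verma modules}\label{sec:corners}

In this section $\lambda\in\bX$ is arbitrary and $\bv=\hZ(\lambda)$. For $w\in W$, let $\uenv_w\subset\uenv$ be the subalgebra generated by the $E_\gamma$ with $\gamma\in-w\Phi^+$. By the PBW theorem, the monomials $\prod_\gamma E_\gamma^{c_\gamma}$ with $0\le c_\gamma<p$ form a basis of $\uenv_w$, for any fixed order of the factors, and $\bv$ is free of rank one over $\uenv_e$. Therefore
\begin{equation}\label{eqn:characters}
\ch\uenv_w=\mathrm{e}^{-(p-1)w\rho}\chi,\qquad \ch\bv=\mathrm{e}^{\lambda-(p-1)\rho}\chi,\qquad
\chi=\prod_{\alpha\in\Phi^+}\sum_{c=0}^{p-1}\mathrm{e}^{(\frac{p-1}{2}-c)\alpha}.
\end{equation}
Each factor of $\chi$ is unchanged by $\alpha\mapsto-\alpha$, so $\chi$ is $W$-invariant. Its highest term is $\mathrm{e}^{(p-1)\rho}$, with coefficient $1$. The \emph{corners}
\[
\xi_w=\lambda-(p-1)\rho+(p-1)w\rho\qquad(w\in W)
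\]
thus satisfy
\begin{equation}\label{eqn:extreme}
\dim\bv_{\xi_w}=1,\qquad w^{-1}\mu\le w^{-1}\xi_w\ \text{ for every weight $\mu$ of $\bv$}.
\end{equation}
Choose $0\ne v_w\in\bv_{\xi_w}$. By \eqref{eqn:extreme}, $E_\gamma v_w=0$ for $\gamma\in w\Phi^+$. So the submodule generated by $v_w$ is $\uenv v_w=\uenv_wv_w$. Define
\[
R=\{\alpha\in\Phi^+\mid\la\lambda+\rho,\alpha^\vee\ra\not\equiv0\bmod p\},\qquad A(w)=R\setminus w\Phi^+.
\]

\begin{prop}\label{prop:corners}
For $w,y\in W$, we have $v_y\in\uenv v_w$ if and only if $A(w)\subseteq A(y)$.
\end{prop}

\begin{proof}
Write $\doteq$ for equality up to a nonzero scalar. Let $D(w,y)=y\Phi^+\setminus w\Phi^+$. The roots in this set add up to $y\rho-w\rho$. By \eqref{eqn:characters}, the weight space of $\uenv_w$ of weight $\xi_y-\xi_w=(p-1)(y\rho-w\rho)$ is a line. It is therefore spanned by the PBW monomial
\[
P_{w,y}=\prod_{\gamma\in D(w,y)}E_\gamma^{p-1},
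\]
and reordering the factors changes $P_{w,y}$ only by a nonzero scalar. Hence $v_y\in\uenv v_w$ if and only if $P_{w,y}v_w\neq0$. Also $P_{e,y}v_e\doteq v_y$, because $\bv$ is free over $\uenv_e$ on $v_e$.

Suppose first that $y=ws$ for a simple reflection $s$. Then $D(w,y)$ is a single root $\gamma$, and $y^{-1}\gamma$ is simple. We claim that
\begin{equation}\label{eqn:edge}
E_\gamma^{p-1}v_w=0\ \text{ if }\gamma\in R,\qquad E_\gamma^{p-1}v_w\doteq v_y\ \text{ if }\gamma\notin R.
\end{equation}
If $\gamma$ is negative, then $D(e,y)=D(e,w)\sqcup\{\gamma\}$, so $E_\gamma^{p-1}v_w\doteq P_{e,y}v_e\doteq v_y$. If $\gamma$ is positive, the same argument with $w$ and $y$ exchanged gives $v_w\doteq E_{-\gamma}^{p-1}v_y$. Put $d=\la\xi_y,\gamma^\vee\ra+1$. Since $E_\gamma v_y=0$, the $\mathfrak{sl}_2$ relations give
\[
E_\gamma^{p-1}E_{-\gamma}^{p-1}v_y=\prod_{r=1}^{p-1}r(d-r)\cdot v_y,
\]
which is nonzero exactly when $p\mid d$. As $\la y\rho,\gamma^\vee\ra=1$, we have $d\equiv\la\lambda+\rho,\gamma^\vee\ra\bmod p$. This proves \eqref{eqn:edge}.

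For general $y$, take a reduced expression $w^{-1}y=s_1\cdots s_\ell$. Put $x_t=ws_1\cdots s_t$ and $D(x_{t-1},x_t)=\{\gamma_t\}$. By the usual description of inversion sets, $\gamma_1,\dots,\gamma_\ell$ lists $D(w,y)$ without repetition. So $P_{w,y}\doteq E_{\gamma_\ell}^{p-1}\cdots E_{\gamma_1}^{p-1}$. Applying \eqref{eqn:edge} one factor at a time, we find that $P_{w,y}v_w\neq0$ if and only if $D(w,y)\cap R=\emptyset$. This last condition says that $A(w)\subseteq A(y)$.
\end{proof}

\section{Composition factors}\label{sec:factors}

Fix $0\le i\le n$ and $\nu\in\bX$, and let $\bv=\hZ(\lambda_i+p\nu)$. Put $a=i+1$ and $\Omega=[1,n+1]\setminus\{a\}$. Write a subset $A\subseteq\Omega$ as $X\sqcup Y$ with $X\subseteq[1,i]$ and $Y\subseteq[i+2,n+1]$, and define
\begin{equation}\label{eqn:LA}
\irr_A=\hL(\lambda_{i-|X|+|Y|}+p\nu-p\epsilon_X+p\epsilon_Y).
\end{equation}
By (F1), changing $\nu$ tensors $\bv$ and all the $\irr_A$ with the same character. In the proofs we may therefore take $\nu=\varpi_a$. Then $\bv$ has highest weight $\lambda=(p-1)\rho+\epsilon_a$, and its corners are
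\[
\xi_w=(p-1)w\rho+\epsilon_a.
\]

Since $\lambda+\rho=p\rho+\epsilon_a$, the set $R$ consists of the $n$ positive roots of the form $\pm(\epsilon_k-\epsilon_a)$, $k\in\Omega$. We use this to identify $R$ with $\Omega$. View $w$ as the word $w(1)\cdots w(n+1)$, so that $\epsilon_k-\epsilon_l\in w\Phi^+$ means that $k$ stands to the left of $l$. Then $A(w)$ is the set of letters that have changed sides of $a$, compared with the word $1\,2\cdots(n+1)$. In particular, every subset of $\Omega$ has the form $A(w)$.

Let $A(w)=X\sqcup Y$ and $w(b)=a$. The first $b$ letters of $w$ form the set $([1,a]\setminus X)\cup Y$. Hence $b=a-|X|+|Y|$ and $w\varpi_b=\varpi_a-\epsilon_X+\epsilon_Y$, and \eqref{eqn:LA} becomes
\begin{equation}\label{eqn:Lw}
\irr_{A(w)}=\hL(\lambda_{b-1}+pw\varpi_b),\qquad b=w^{-1}(a).
\end{equation}
By (F1) and \eqref{eqn:lambda}, this module has the weight $w(\lambda_{b-1}+p\varpi_b)=\xi_w$.

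\begin{lem}\label{lem:fit}
Every composition factor of $\bv$ is isomorphic to some $\irr_A$.
\end{lem}

\begin{proof}
By (F2), the highest weight of a composition factor lies in $(p-1)\rho+\epsilon_b+p\Z\Phi$ for some $b\in[1,n+1]$. So the factor is $\hL(\lambda_{b-1}+pw\eta)$, where $w\in W$ and $\eta$ is a dominant weight in $\varpi_b+\Z\Phi$.

We have $\eta\ge\varpi_b$. Indeed, represent $\eta$ by integers $\eta_1\ge\dots\ge\eta_{n+1}$ with sum $b$. The partial sum $\eta_1+\dots+\eta_t$ is at least $t$ if $\eta_t\ge1$, and at least $b$ if $\eta_t\le0$. So it is at least $\min(t,b)$, the corresponding partial sum for $\varpi_b$.

By (F1), $w(\lambda_{b-1}+p\eta)$ is a weight of the factor, and hence of $\bv$. With $c=w^{-1}(a)$, the inequality in \eqref{eqn:extreme} reads $\lambda_{b-1}+p\eta\le(p-1)\rho+\epsilon_c$. Thus
\begin{equation}\label{eqn:squeeze}
0\le p(\eta-\varpi_b)\le\epsilon_c-\epsilon_b.
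\end{equation}
In the basis of simple roots, the coefficients of the middle term are multiples of $p$, while those of the last term are at most $1$. This forces $\eta=\varpi_b$ and $c\le b$. Exchanging the letters of $w$ in positions $c$ and $b$ does not change $w\varpi_b$, so we may assume $w(b)=a$. The factor is then $\irr_{A(w)}$ by \eqref{eqn:Lw}.
\end{proof}

\begin{prop}\label{prop:factors}
The $\irr_A$, $A\subseteq\Omega$, are pairwise non-isomorphic. They are the composition factors of $\bv$, each with multiplicity one. A submodule $N\subseteq\bv$ has $\irr_{A(w)}$ as a composition factor if and only if $v_w\in N$.
\end{prop}

\begin{proof}
Since $\dim\bv_{\xi_w}=1$, exactly one composition factor $S_w$ of $\bv$ has the weight $\xi_w$, and it has multiplicity one. Moreover, $S_w$ occurs in a submodule $N$ if and only if $v_w\in N$. So if $S_w\cong S_y$, then $v_w$ and $v_y$ generate the same submodule, and $A(w)=A(y)$ by Proposition~\ref{prop:corners}.

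By Lemma~\ref{lem:fit}, $S_w\cong\irr_{A(y)}$ for some $y$. This module has the weight $\xi_y$, so it is $S_y$. Hence $A(y)=A(w)$ and $S_w\cong\irr_{A(w)}$. Every subset of $\Omega$ is some $A(w)$, and Lemma~\ref{lem:fit} excludes other factors, so all the assertions follow.
\end{proof}

\section{The Loewy series for $\hZ(\lambda_i+p\nu)$ and $\hZ'(\lambda_i+p\nu)$}\label{sec:loewy}

Keep the notation of \S\ref{sec:factors}. A family of subsets of $\Omega$ is an \emph{upper set} if it is closed under passing to larger subsets. For a submodule $N\subseteq\bv$, let $\supp N$ be the family of those $A$ for which $\irr_A$ is a composition factor of $N$.

\begin{thm}\label{thm:lattice}
The map $N\mapsto\supp N$ is an isomorphism from the lattice of submodules of $\hZ(\lambda_i+p\nu)$ onto the lattice of upper sets of subsets of $\Omega$.
\end{thm}

\begin{proof}
Propositions~\ref{prop:corners} and~\ref{prop:factors} give $\supp(\uenv v_w)=\{A\mid A\supseteq A(w)\}$. If $A(w)\in\supp N$, then $\uenv v_w\subseteq N$, so $\supp N$ is an upper set. Since $\supp(N+N')=\supp N\cup\supp N'$, every upper set is the support of a sum of modules $\uenv v_w$. The map clearly preserves inclusions. Conversely, if $\supp N\subseteq\supp N'$, then $N+N'$ and $N'$ have the same length because $\bv$ is multiplicity free, and so $N\subseteq N'$.
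\end{proof}

We now obtain \cite[Theorem 6.3 and Proposition 6.5]{hardesty}, for every prime.

\begin{thm}\label{thm:loewy}
For all $n\ge1$, $0\le i\le n$, $\nu\in\bX$ and $j\ge0$,
\begin{align*}
\radl_j\,\hZ(\lambda_i+p\nu)&\cong\socl_{j+1}\,\hZ'(\lambda_i+p\nu)\\
&\cong\bigoplus_{k=0}^{i}\ \bigoplus_{\substack{X\subseteq[1,i],\ |X|=k\\ Y\subseteq[i+2,n+1],\ |Y|=j-k}}
\hL(\lambda_{i+j-2k}+p\nu-p\epsilon_X+p\epsilon_Y).
\end{align*}
Both $\hZ(\lambda_i+p\nu)$ and $\hZ'(\lambda_i+p\nu)$ are rigid of Loewy length $n+1$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:lattice}, the maximal submodules of a submodule $N$ correspond to deleting one minimal member of $\supp N$. So passing to $\rad N$ deletes all the minimal members. In the same way, passing from $N$ to the preimage of $\soc(\bv/N)$ adjoins all the maximal members of the complement of $\supp N$. Consequently
\[
\supp(\rad^j\bv)=\{A\mid |A|\ge j\}=\supp(\soc^{n+1-j}\bv)\qquad(0\le j\le n+1).
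\]
Thus $\bv$ is rigid of Loewy length $n+1$, and the semisimple module $\radl_j\bv$ is $\bigoplus_{|A|=j}\irr_A$. By \eqref{eqn:LA} with $k=|X|$, this is the stated sum. The duality (F3) exchanges radical and socle series and fixes semisimple modules, which gives the assertions about $\hZ'(\lambda_i+p\nu)$.
\end{proof}

\begin{rmk}
For $n=2$ and $i=0$, the six corners of the hexagon are divided among the four composition factors as $\{123,132\}$, $\{213\}$, $\{312\}$ and $\{231,321\}$. These classes correspond to $A=\emptyset$, $\{2\}$, $\{3\}$ and $\{2,3\}$, and we recover the diamond shape found in \cite{irving,xi}.
\end{rmk}

\begin{rmk}
The blocks of \cite[Remark 2.2]{hardesty} arise by replacing $\epsilon_{i+1}$ in \eqref{eqn:lambda} with $r\epsilon_{i+1}$, where $1\le r\le p-1$. The proofs above apply to them as well, since the last term of \eqref{eqn:squeeze} then has coefficients at most $r<p$.
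\end{rmk}

\section{Extensions between irreducibles}\label{sec:ext}

In this section $p>2$, so that $\lambda_0,\dots,\lambda_n$ are distinct. For $\lambda,\mu\in\bX_1$, the space $\Ext^1_{G_1}(\irr(\lambda),\irr(\mu))$ is the Frobenius twist of a $G$-module, denoted by a superscript $(-1)$. The weight space of weight $-\nu$ in this $G$-module is $\Ext^1_{G_1T}(\hL(\lambda),\hL(\mu+p\nu))$ \cite[I.6.9, II.9.19]{jantzen}. The following is \cite[Theorem 5.1]{hardesty}, without the hypothesis $p\nmid n+1$.

\begin{thm}\label{thm:ext}
Let $V$ be the natural $G$-module. For $0\le i,j\le n$,
\[
\Ext^1_{G_1}(\irr(\lambda_i),\irr(\lambda_j))^{(-1)}\cong
\begin{cases}
V&\text{if $j=i-1$},\\
V^*&\text{if $j=i+1$},\\
0&\text{otherwise}.
\end{cases}
\]
\end{thm}

\begin{proof}
We use the standard reduction to first radical layers (compare \cite[II.2.14]{jantzen}). For $\lambda,\mu\in\bX$, let $m(\lambda,\mu)$ be the multiplicity of $\hL(\mu)$ in $\radl_1\hZ(\lambda)$. It vanishes unless $\mu<\lambda$.

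Suppose $\mu\not>\lambda$. An extension of $\hZ(\lambda)$ by $\hL(\mu)$ has no weight greater than $\lambda$, so it splits by the universal property of $\hZ(\lambda)$. Applying $\Hom_{G_1T}(-,\hL(\mu))$ to $0\to\rad\hZ(\lambda)\to\hZ(\lambda)\to\hL(\lambda)\to0$ then shows that $\Ext^1_{G_1T}(\hL(\lambda),\hL(\mu))$ has dimension $m(\lambda,\mu)$. By (F3) this dimension is symmetric in $\lambda$ and $\mu$. Hence, for all $\lambda$ and $\mu$,
\[
\dim\Ext^1_{G_1T}(\hL(\lambda),\hL(\mu))=m(\lambda,\mu)+m(\mu,\lambda).
\]

Take $\lambda=\lambda_i$ and $\mu=\lambda_j+p\nu$. By Theorem~\ref{thm:loewy}, each term on the right is $1$ in the cases listed here and $0$ otherwise:
\[
\begin{array}{c|c|c}
 & j=i+1 & j=i-1\\ \hline
m(\lambda,\mu) & \nu=\epsilon_k,\ k\ge i+2 & \nu=-\epsilon_k,\ k\le i\\
m(\mu,\lambda) & \nu=\epsilon_k,\ k\le i+1 & \nu=-\epsilon_k,\ k\ge i+1
\end{array}
\]
So the $G$-module in the statement has the character of $V^*$ if $j=i+1$, has the character of $V$ if $j=i-1$, and is zero otherwise. Since $V$ and $V^*$ are irreducible, their characters determine them.
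\end{proof}

\end{document}
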